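# Solving linear recurrences of any order in terms of recurrences of lower order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bou KaedBey, van Hoeij and Tsui classified the difference operators of order 3 over $\mathbb C(x)$ that can be solved in terms of operators of order 2. For every order $n$ and every $d$, we give a necessary and sufficient condition for solvability in terms of operators of order at most $d$, and a normal form for the irreducible operators that satisfy it. Because of spin groups, the condition differs from the one for differential equations exactly when $d=7$ or $d\ge 9$. We also determine which linear recurrences can be solved by nested algebraic, linear and nonlinear equations of bounded order. For $d=2$, nesting, algebraic operations and first-order nonlinear recurrences solve no further linear recurrences.

## 1. Introduction

Let $C$ be an algebraically closed field of characteristic zero and let $F=C(x)$. Let $\mathcal S$ be the ring of sequences $y:\mathbb N\to C$, where two sequences are identified if they eventually agree. It contains $F$ and has the automorphism $(\phi y)(\nu)=y(\nu+1)$. A *subalgebra* of $\mathcal S$ means an $F$-subalgebra stable under $\phi^{\pm1}$. A sequence is *holonomic* if it is annihilated by a nonzero linear difference operator over $F$. We write $\mathcal H$ for the ring of holonomic sequences.

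Call a subalgebra *admissible* if it contains the solutions of all first-order operators over $F$ and is closed under indefinite summation and interlacing. Let $\mathcal E_d$ be the smallest admissible subalgebra containing the solutions of all operators of order at most $d$ over $F$. An operator is *$d$-solvable* if it has a nonzero solution in $\mathcal E_d$. Thus $\mathcal E_1$ is the ring of Liouvillian sequences of [HS], and $\mathcal E_2$ is the ring of 2-expressible sequences of [BHT].

We write $[A]$ for the system $\phi Y=AY$ with $A\in GL_n(F)$, and identify an operator with its companion system. The systems $[A]$ and $[\phi(Q)AQ^{-1}]$, with $Q\in GL_n(F)$, are *gauge equivalent*.

### Previous results

Hendriks and Singer [HS] settled the case $d=1$.

For $d=2$, the main theorem of [BHT] says that a 2-solvable operator of order 3 is reducible, or gauge equivalent to $\phi^3+f$, or gauge equivalent to a twisted symmetric square. That paper also proves that the minimal operator of a 2-expressible sequence has an Eulerian Galois group. It asks whether every operator with an Eulerian group is 2-solvable, and it leaves general $d$ as future work.

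Bou KaedBey and van Hoeij [BH] list the cases for order 4 and $d=2$ and give algorithms for them. They defer the proof that the list is complete to a thesis. I know of no previous classification for $d=2$ in order at least 5, or for $d\ge3$.

For differential equations the problem was solved by Singer [S1, S2], Nguyen [Ng], and Nguyen and van der Put [NP]. There the criterion depends only on the Lie algebra of the Galois group: each simple factor must have a nontrivial representation of dimension at most $d$. Freitag, Jimenez and Nagloo [FJN] recently studied when linear differential equations can be solved by towers of nonlinear ones.

### The criterion

A *simple group* means a connected algebraic group with simple Lie algebra. The *simple factors* of a linear algebraic group $G$ are the simple normal subgroups of a Levi subgroup, by which we mean a maximal connected semisimple subgroup.

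For a simple Lie algebra $\mathfrak s$, let $m(\mathfrak s)$ be the least dimension of a nontrivial representation:

| $\mathfrak s$ | $\mathfrak{sl}_q$ | $\mathfrak{sp}_{2q}$ | $\mathfrak{so}_q\ (q\ge7)$ | $G_2$ | $F_4$ | $E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|---|---|---|---|---|
| $m(\mathfrak s)$ | $q$ | $2q$ | $q$ | 7 | 26 | 27 | 56 | 248 |

For a simple group $S$ with Lie algebra $\mathfrak s$, put
$$
\mu(S)=\begin{cases}2^{\lfloor (q-1)/2\rfloor}&\text{if }\mathfrak s=\mathfrak{so}_q,\ q\ge7,\text{ and }S\text{ is not a quotient of }SO_q,\\ m(\mathfrak s)&\text{otherwise.}\end{cases}
$$
Let $\mu(G)$ be the maximum of $\mu(S)$ over the simple factors of $G$, or $1$ if there are none. For $y\in\mathcal H$, let $G_y$ be the Galois group of the minimal operator of $y$.

**Theorem A.** *For every $d\ge1$,*
$$\mathcal E_d=\{y\in\mathcal H:\mu(G_y)\le d\}.$$
*An operator with Galois group $G$ has all its solutions in $\mathcal E_d$ if and only if $\mu(G)\le d$. An operator is $d$-solvable if and only if it has an irreducible right factor with this property.*

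A group is Eulerian exactly when all its simple factors have Lie algebra $\mathfrak{sl}_2$, that is, when $\mu(G)\le2$. So the question of [BHT] has a positive answer in every order.

### The normal form

For $B\in GL_e(F)$ define $I_s(B)\in GL_{se}(F)$ and $J_t(B)\in GL_{e^t}(F)$ by
$$
I_s(B)(v_0,\dots,v_{s-1})=(v_1,\dots,v_{s-1},Bv_0),
$$
$$
J_t(B)(v_0\otimes\dots\otimes v_{t-1})=v_1\otimes\dots\otimes v_{t-1}\otimes Bv_0 .
$$
If $\phi^tY=BY$, then $(Y,\phi Y,\dots,\phi^{t-1}Y)$ solves $[I_t(B)]$, and $Y\otimes\phi Y\otimes\dots\otimes\phi^{t-1}Y$ solves $[J_t(B)]$.

**Theorem B.** *An irreducible operator of order $n$ is $d$-solvable if and only if it is gauge equivalent to a system with matrix*
$$
I_s\big(f\cdot J_{t_1}(B_1)\otimes\dots\otimes J_{t_l}(B_l)\big),\qquad n=s\prod_j e_j^{\,t_j}.\tag{1}
$$
*Here $l\ge0$, $f\in F^*$, and each $B_j\in GL_{e_j}(F)$ normalizes an irreducible simple subgroup $S_j\subset GL_{e_j}$, defined over $C$, with $\mu(S_j)\le d$.*

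*For $d=2$, the condition on $B_j$ may be replaced by $B_j=\operatorname{Sym}^{k_j}(B_j')$ with $B_j'\in GL_2(F)$ and $k_j\ge1$.*

For example, the irreducible 2-solvable operators of the following orders have these forms, with $B,B'\in GL_2(F)$.

| Order | Forms |
|---|---|
| prime $p$ | $I_p(f)$, $\ f\operatorname{Sym}^{p-1}B$ |
| 4 | $I_4(f)$, $\ I_2(B)$, $\ B\otimes B'$, $\ fJ_2(B)$, $\ f\operatorname{Sym}^3B$ |
| 6 | $I_6(f)$, $\ I_3(B)$, $\ I_2(f\operatorname{Sym}^2B)$, $\ B\otimes\operatorname{Sym}^2B'$, $\ f\operatorname{Sym}^5B$ |

The case $p=3$ is the main theorem of [BHT]. The row for order 4 shows that the list in [BH] is complete.

### Nested and nonlinear equations

The definition of $\mathcal E_d$ does not allow division, algebraic operations, or recurrences whose coefficients are previously constructed sequences. We now allow all of these, and nonlinear recurrences too.

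Say that $z\in\mathcal S$ is *algebraic* over a subring $T$ if $\sum_j a_jz^j=0$ for finitely many $a_j\in T$ such that, for each large $\nu$, some $a_j(\nu)\neq0$. For $d\ge1$ and $r\ge0$, let $\mathcal T_{d,r}$ be the smallest subalgebra $T$ closed under the following rules.

- **(Alg)** Every sequence algebraic over $T$ lies in $T$.
- **(Lin)** If $e\le d$, $P\in M_e(T)\cap GL_e(\mathcal S)$, $b\in T^e$, and $Y\in\mathcal S^e$ satisfies $\phi Y=PY+b$, then $Y\in T^e$.
- **(Nonlin)** If $e\le r$, $u_1,\dots,u_e\in\mathcal S$, and each $\phi u_i$ is algebraic over $T[u_1,\dots,u_e]$, then all $u_i$ lie in $T$.

Rule (Nonlin) includes every algebraic recurrence of order at most $r$ that leaves finitely many choices for each new term. Rule (Alg) supplies all $\{0,1\}$-valued sequences, so arbitrary case distinctions are allowed.

Let $c(\mathfrak s)$ be the least codimension of a proper Lie subalgebra of $\mathfrak s$.

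**Theorem C.** *A holonomic sequence $y$ lies in $\mathcal T_{d,r}$ if and only if the Lie algebra $\mathfrak s$ of each simple factor of $G_y$ satisfies $m(\mathfrak s)\le d$ or $c(\mathfrak s)\le r$.*

**Corollary D.**

1. *$\mathcal H\cap\mathcal T_{2,1}=\mathcal H\cap\mathcal T_{1,1}=\mathcal E_2$.*
2. *$\mathcal H\cap\mathcal T_{d,0}=\mathcal E_d$ if and only if $d\le6$ or $d=8$.*

Part 1 strengthens [BHT] already in order 3: their conclusion follows from the existence of one nonzero solution in the much larger ring $\mathcal T_{2,1}$. Part 2 shows that the differential criterion is correct for $\mathcal E_d$ only when $d\le 6$ or $d=8$.

The reduction to simple groups and the use of simply connected covers follow the differential theory [S2, NP]. The appearance of $I_s$ in (1) is the absolute irreducibility theorem of [BHT], which we reprove in the form we need. Nonlinear towers of difference *fields* were studied by Nishioka [Ni]. Our towers have zero divisors and are not Noetherian, so the usual Galois correspondence does not apply to them. We use invariant differential forms instead, in the spirit of Ax [Ax].

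## 2. Preliminaries

We use the following facts from difference Galois theory.

**(G1)** The system $[A]$ has a fundamental matrix $Z\in GL_n(\mathcal S)$, and its solutions are the vectors $Zv$ with $v\in C^n$. The ring $R=F[Z,1/\det Z]$ is a Picard–Vessiot ring: it has no nontrivial $\phi$-stable ideal, and $R^\phi=C$ ([PS, Prop. 4.1], [W, Prop. 2.4]). The Galois group $G\subset GL_n(C)$ acts rationally on $R$ by $Z\mapsto Zg$. Hence each $\xi\in\operatorname{Lie}G$ gives an $F$-derivation of $R$ with $Z\mapsto Z\xi$.

**(G2)** If $A\in H(F)$ for an algebraic subgroup $H\subset GL_n$ defined over $C$, then $G$ is conjugate to a subgroup of $H$. Moreover, $[A]$ is gauge equivalent to a system with matrix in $G(F)$ [PS, Props. 1.20 and 1.21].

**(G3)** Every $y\in R$ is holonomic. The span of $Gy$ is the solution space of its minimal operator, and $G_y$ is the image of $G$ acting on this span [HS, Appendix A]. In particular, the Galois group of an irreducible operator acts irreducibly.

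We also use the structure theory of algebraic groups in characteristic zero, including the following standard fact.

**(T)** Let $H\subset GL(V)$ be connected and irreducible. Then $V=W_1\otimes\dots\otimes W_p$, and the derived group of $H$ is $H'=S_1\otimes\dots\otimes S_p$ with each $S_i\subset GL(W_i)$ simple and irreducible. Also $H\subset\mathbb G_mH'$. Here $p=0$ if $\dim V=1$.

Finally, we record an elementary descent principle.

**(R)** Let $M$ be a nonzero matrix over $\overline F$ whose conjugates under $\operatorname{Gal}(\overline F/F)$ are all scalar multiples of $M$. Then dividing $M$ by a nonzero entry gives a matrix over $F$.

For a simply connected simple group $\tilde S$, let $N_d(\tilde S)$ be the intersection of the kernels of all its representations of dimension at most $d$. This subgroup is either finite or all of $\tilde S$.

**Lemma 1.**

(a) *If $S=\tilde S/\Gamma$ with $\Gamma$ central, then $\mu(S)\le d$ if and only if $N_d(\tilde S)\subset\Gamma$.*

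(b) *$\mu(G)\le d$ if and only if every homomorphism $\tilde S\to G$ from a simply connected simple group kills $N_d(\tilde S)$.*

(c) *The condition $\mu(G)\le d$ depends only on $G^\circ$. It is preserved by closed subgroups, finite products, quotients, and extensions with unipotent kernel.*

*Proof.* (a) Let $\mathfrak s=\operatorname{Lie}S$. If $d<m(\mathfrak s)$, both conditions fail, so let $d\ge m(\mathfrak s)$. For $SL_q$, $Sp_{2q}$ and the simply connected exceptional groups, the smallest nontrivial representation is faithful, and both conditions hold.

It remains to treat $\tilde S=\mathrm{Spin}_q$ with $q\ge7$. Let $\{1,\epsilon\}$ be the kernel of $\tilde S\to SO_q$, and put $q^*=2^{\lfloor(q-1)/2\rfloor}\ge q$. A representation in which $\epsilon$ acts nontrivially has a weight whose standard coordinates all lie in $\frac12+\mathbb Z$. The sign changes in the Weyl group turn this weight into $q^*$ distinct weights, so the dimension is at least $q^*$.

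On the other hand, the spin representation ($q$ odd) has dimension $q^*$ and is faithful. The two half-spin representations ($q$ even) each have dimension $q^*$ and are jointly faithful. Therefore $N_d(\tilde S)=\{1,\epsilon\}$ for $q\le d<q^*$, and $N_d(\tilde S)=1$ for $d\ge q^*$. This proves (a). For $q=8$ we have $q^*=q$, so triality causes no ambiguity.

(b) The "if" part follows from (a). Conversely, let $S_1,\dots,S_p$ be the simple factors of $G$. By the Levi–Malcev theorem, a homomorphism $\tilde S\to G$ can be conjugated into $S_1\cdots S_p$. It then lifts to $\tilde S\to\prod\tilde S_i$. Pulling back representations shows that the lift sends $N_d(\tilde S)$ into $\prod N_d(\tilde S_i)$. By (a), this product maps trivially to $G$.

(c) The claims about $G^\circ$, subgroups and products follow from (b). So does the claim about extensions, because a finite or simple group has no nontrivial homomorphism to a unipotent group. A surjection maps a Levi subgroup onto a Levi subgroup, so (a) gives the claim about quotients. ∎

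## 3. Reduction to simple groups

Say that a subalgebra $T$ *solves* $[A]$ if all entries of all solutions of $[A]$ lie in $T$. This property is invariant under gauge equivalence. If $T$ solves $[A_1]$ and $[A_2]$, then it solves $[A_1\otimes A_2]$, since the tensor product of fundamental matrices is a fundamental matrix.

**Proposition 2.** *Let $T$ be admissible and let $G\subset GL_n$ be an algebraic group over $C$. Suppose that $T$ solves every system with matrix in $(\mathbb G_mS)(F)$ whenever $S\subset GL(W)$ is an irreducible simple group that is a quotient of a simple factor of $G$. Then $T$ solves $[A]$ for every $A\in G(F)$.*

*Proof.* *Step 1: connected groups.* The components of $G$ are defined over $C$, so $A\in gG^\circ(F)$ for some $g\in G(C)$. Choose $t\ge1$ with $g^t\in G^\circ$. Then
$$A^{(t)}:=\phi^{t-1}(A)\cdots\phi(A)A\in G^\circ(F).$$
If $Y$ solves $[A]$, then $\nu\mapsto Y(t\nu+i)$ solves the system with matrix $A^{(t)}(tx+i)\in G^\circ(F)$. The vector $Y$ is the interlacing of these sequences for $0\le i<t$. So we may assume that $G$ is connected.

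*Step 2: irreducible groups.* A composition series of the $G$-module $C^n$ makes $A$ block triangular. Suppose that $T$ solves a diagonal block $[A_1]$, with fundamental matrix $Z_1$. Since $1/\det Z_1$ satisfies a first-order equation, $Z_1^{-1}$ also has entries in $T$.

If $\phi Y_1=A_1Y_1+b$ and $b$ has entries in $T$, then $w=Z_1^{-1}Y_1$ satisfies $\phi w-w=\phi(Z_1)^{-1}b$. Hence $w$ and $Y_1$ have entries in $T$. By induction it suffices to solve the diagonal blocks.

*Step 3: simple groups.* Now let $A\in H(F)$, where $H$ is the image of $G$ in an irreducible representation, and apply (T). If $p=0$, the system has order one. Otherwise $A=A_1\otimes\dots\otimes A_p$ with $A_i\in(\mathbb G_mS_i)(\overline F)$. The factors of a nonzero pure tensor are unique up to scalars, so by (R) we can choose all $A_i$ over $F$. Each $S_i$ is a quotient of a simple factor of $G$. So $T$ solves each $[A_i]$, and hence $[A]$. ∎

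## 4. Proof of Theorem A

**Proposition 3.** *If $A\in G(F)$ and $\mu(G)\le d$, then $\mathcal E_d$ solves $[A]$.*

*Proof.* By Proposition 2 and Lemma 1, we may assume that $G=\mathbb G_mS$, where $S\subset GL(W)$ is simple and irreducible and $\mu(S)\le d$. Let $\rho:\tilde S\to S$ be the simply connected cover. It factors through $\tilde S/N_d(\tilde S)$.

The direct sum of the finitely many irreducible representations of $\tilde S$ of dimension at most $d$ is a faithful self-dual representation of the reductive group $\tilde S/N_d(\tilde S)$. Every irreducible representation of that group therefore occurs in a tensor power of this sum. So $W$ is a direct summand of some $\sigma_1\otimes\dots\otimes\sigma_p$, where each $\sigma_i$ is irreducible of dimension $d_i\le d$.

Write $A=\lambda\rho(a)$ with $\lambda\in\overline F^*$ and $a\in\tilde S(\overline F)$. For $\gamma\in\operatorname{Gal}(\overline F/F)$, the matrix $\rho(\gamma(a)a^{-1})$ is scalar, so $\gamma(a)a^{-1}$ is central. By Schur's lemma, $\gamma(\sigma_i(a))$ is a scalar multiple of $\sigma_i(a)$. By (R), some scalar multiple $B_i$ of $\sigma_i(a)$ lies in $GL_{d_i}(F)$.

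The matrix $B_1\otimes\dots\otimes B_p$ preserves $W\otimes F$ and acts on it as a scalar multiple of $A$. Both are defined over $F$, so the scalar lies in $F^*$. Thus, for some $f\in F^*$, every solution of $[A]$ is a solution of $[fB_1\otimes\dots\otimes B_p]$ under the constant embedding of $W$.

Each entry of a solution of $[B_i]$ satisfies a scalar equation of order at most $d_i$. So $\mathcal E_d$ solves $[f]$ and each $[B_i]$, and hence $[A]$. ∎

**Proposition 4.** *If $y\in\mathcal E_d$, then $y$ is holonomic and $\mu(G_y)\le d$.*

*Proof.* Let $\mathcal A$ be the set of sequences $uY$, where $u$ is a row vector over $F$ and $Y$ solves a system $[A]$ with $A\in H(F)$ for some group $H$ with $\mu(H)\le d$. By (G2), (G3) and Lemma 1(c), every element of $\mathcal A$ satisfies the conclusion. We show that $\mathcal E_d\subset\mathcal A$, using Lemma 1(c) throughout.

Since $\mu(GL_e)=e$, the set $\mathcal A$ contains the solutions of all operators of order at most $d$. Direct sums and tensor products of systems show that it is an $F$-algebra. It is stable under $\phi^{\pm1}$, because $\phi(uY)=\phi(u)AY$ and $\phi^{-1}(uY)=\phi^{-1}(uA^{-1})Y$.

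If $\phi z-z=uY$, then $(z,Y)$ solves the system with matrix $\begin{pmatrix}1&u\\0&A\end{pmatrix}$. This matrix is an $F$-point of an extension of $H$ with unipotent kernel, so $z\in\mathcal A$.

Finally, let $\tilde Y(t\nu)=Y(\nu)$, and let $\tilde Y$ vanish at indices not divisible by $t$. Then $\phi^t\tilde Y=A(x/t)\tilde Y$. So $(\tilde Y,\dots,\phi^{t-1}\tilde Y)$ solves $[I_t(A(x/t))]$, whose matrix is an $F$-point of $H^t\rtimes\mathbb Z/t$. Hence $u(x/t)\tilde Y$, which is the interlacing of $uY$ with zeros, lies in $\mathcal A$. Every interlacing is a sum of shifts of such sequences. ∎

*Proof of Theorem A.* Propositions 3 and 4, together with (G2), give the description of $\mathcal E_d$. They also show that $\mu(G)\le d$ implies that all solutions lie in $\mathcal E_d$. Conversely, if a basis of solutions $y_1,\dots,y_n$ lies in $\mathcal E_d$, then $G$ embeds in $\prod G_{y_i}$, so $\mu(G)\le d$.

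Suppose that an operator has a nonzero solution $y\in\mathcal E_d$. The minimal operator of $y$ is a right factor, and all its solutions lie in $\mathcal E_d$. The same then holds for any irreducible right factor of that minimal operator. The converse is clear. ∎

## 5. Proof of Theorem B

**Sufficiency.** The normalizer of $S_j$ in $GL_{e_j}$ has identity component $\mathbb G_mS_j$, by Schur's lemma and the finiteness of $\operatorname{Out}(S_j)$. So $J_{t_j}(B_j)$ is an $F$-point of a group whose identity component is a quotient of $(\mathbb G_m\times S_j)^{t_j}$. Tensor products and $I_s$ are handled as in Proposition 4. Thus the matrix (1) lies in $H(F)$ for a group $H$ with $\mu(H)\le d$, and Proposition 3 applies.

**Necessity.** Let $G\subset GL(V)$ be the Galois group of an irreducible $d$-solvable operator. It acts irreducibly, and $\mu(G)\le d$ by Theorem A. By (G2) we may take the matrix $A$ of the system in $gG^\circ(F)$, with $g\in G(C)$. By (G2) again, $G$ is conjugate into its subgroup $\langle g\rangle G^\circ$, so $G=\langle g\rangle G^\circ$.

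*Step 1: the operation $I_s$.* By Clifford's theorem, $V$ is the direct sum of its $G^\circ$-isotypic components $V_i$, $i\in\mathbb Z/s$, and we can number them so that $gV_{i+1}=V_i$. The stabilizer $\langle g^s\rangle G^\circ$ of $V_0$ acts irreducibly on $V_0$.

The algebra $\operatorname{End}_{G^\circ}(V_0)$ is a matrix algebra $M_a(C)$. Conjugation by $g^s$ is an automorphism of it, necessarily inner, so its fixed algebra has dimension at least $a$. By Schur's lemma this fixed algebra is $C$. Hence $a=1$, and $G^\circ$ acts irreducibly on $V_0$.

Write a solution as $Y=\sum Y_i$ according to this decomposition. For $0\le i<s$ we have $\phi^iY_0=A^{(i)}Y_i$, and $A^{(i)}$ maps $V_i\otimes F$ isomorphically onto $V_0\otimes F$. So $Y\mapsto(Y_0,\phi Y_0,\dots,\phi^{s-1}Y_0)$ is a gauge transformation from $[A]$ to $[I_s(A')]$, where $A'=A^{(s)}|_{V_0}$.

We are free to replace $A'$ by $\phi^s(Q)A'Q^{-1}$. This changes $I_s(A')$ by the gauge transformation $\operatorname{diag}(Q,\phi Q,\dots,\phi^{s-1}Q)$.

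*Step 2: the tensor factors.* Apply (T) to the image of $G^\circ$ in $GL(V_0)$. Its simple factors have $\mu\le d$, and conjugation by $h=g^s|_{V_0}$ permutes them. Each simple factor spans the endomorphism algebra of its tensor slot. Hence, if $h$ carries one factor to another, it does so through a linear isomorphism between their slots.

Grouping the slots into cycles, we can therefore write
$$V_0=W_1^{\otimes t_1}\otimes\dots\otimes W_l^{\otimes t_l},$$
with the same group $S_j\subset GL(W_j)$ in each slot of the $j$-th cycle. Order the slots so that $h$ and $\tau=\bigotimes_jJ_{t_j}(1)$ permute them in the same way.

Then $A'\tau^{-1}$ normalizes the group in every slot. By the Skolem–Noether theorem over $F$, it acts on the endomorphism algebra of slot $(j,i)$ as conjugation by some $B_{j,i}\in GL(W_j\otimes F)$, and $B_{j,i}$ normalizes $S_j$. These algebras generate $\operatorname{End}(V_0\otimes F)$. So for some $f\in F^*$,
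$$A'=f\cdot\bigotimes_j\Big((B_{j,0}\otimes\dots\otimes B_{j,t_j-1})\,J_{t_j}(1)\Big).$$

*Step 3: the operation $J_t$.* Fix a cycle and drop the index $j$. The replacement from Step 1, with $Q=Q_0\otimes\dots\otimes Q_{t-1}$ on this cycle, changes $B_i$ into $\phi^s(Q_i)B_iQ_{i+1}^{-1}$, with indices modulo $t$.

Take $Q_0=1$ and $Q_{i+1}=\phi^s(Q_i)B_i$ for $0\le i<t-1$. Then $B_0,\dots,B_{t-2}$ become the identity, and the last matrix $B$ still normalizes $S$. The cycle now contributes $J_t(B)$. This proves (1).

**The case $d=2$.** The possible groups are $S_j=\operatorname{Sym}^{k_j}SL_2$, in a suitable constant basis. They have no outer automorphisms, so the normalizer of $S_j$ is $\mathbb G_mS_j$. Thus $B_j=\lambda\operatorname{Sym}^{k_j}(a)$ over $\overline F$, where $a\in SL_2(\overline F)$ is unique up to sign. By (R), a multiple $B_j'$ of $a$ lies in $GL_2(F)$. Then $B_j$ is an $F^*$-multiple of $\operatorname{Sym}^{k_j}(B_j')$, and we absorb the multiple into $f$. Conversely, every $\operatorname{Sym}^{k}(B')$ normalizes $\operatorname{Sym}^kSL_2$. ∎

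## 6. Theorem C: necessity

**Lemma 5.** *Let $\Lambda\neq0$ be a commutative ring with an automorphism $\phi$, such that $0$ and $\Lambda$ are the only ideals $I$ with $\phi(I)=I$. Then $\kappa=\Lambda^\phi$ is a field. In a $\Lambda$-module with a $\phi$-semilinear bijection, fixed elements that are linearly independent over $\kappa$ are linearly independent over $\Lambda$.*

*Proof.* A nonzero element of $\kappa$ generates a stable ideal, so it is invertible. For the second claim, suppose that $w_1,\dots,w_p$ are fixed, independent over $\kappa$, and minimally dependent over $\Lambda$. The first coefficients of their relations form a nonzero stable ideal. So there is a relation $\sum a_iw_i=0$ with $a_1=1$. Subtracting its image under $\phi$ gives a shorter relation, which must be trivial. Then all $a_i$ lie in $\kappa$, a contradiction. ∎

### Setup

Let $0\ne y\in\mathcal H\cap\mathcal T_{d,r}$. Let $Z$, $R$ and $G=G_y\subset GL_n$ belong to the companion system of the minimal operator of $y$.

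By Zorn's lemma, choose $\mathfrak m$ maximal among the proper ideals of $\mathcal S$ with $\phi(\mathfrak m)=\mathfrak m$. Put $\Lambda=\mathcal S/\mathfrak m$ and $\kappa=\Lambda^\phi$. Lemma 5 applies to $\Lambda$. Since $\Lambda$ is a quotient of a product of fields, it is von Neumann regular. In particular it is reduced, and its localizations at primes are fields.

Lemma 5, applied to $R$ and the $R$-module $\Lambda$, shows that $R_\kappa=R\otimes_C\kappa$ embeds in $\Lambda$. So $R_\kappa$ is reduced. Fix any minimal prime $\mathfrak q$ of $R_\kappa$. Because $R_\kappa\to\Lambda$ is injective, some prime $\mathfrak p$ of $\Lambda$ lies over $\mathfrak q$. Then $K=\Lambda_{\mathfrak p}$ is a field, and it contains the field $(R_\kappa)_{\mathfrak q}$. The automorphism $\phi$ need not act on $K$.

A *base ring* will mean a subring $E\subset\Lambda$ that contains $F$ and $\kappa$ and satisfies $\phi(E)=E$. Let $\operatorname{Der}_E(K)$ be the $K$-space of derivations of $K$ that vanish on the image of $E$. We use the same letter for an element of $\mathcal S$ and its images in $\Lambda$ and $K$.

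**Lemma 6.** *Let $E$ be a base ring, and let $U\in GL_N(\Lambda)$ satisfy $\phi U=PU$ with $P\in GL_N(E)$. Put*
$$\mathfrak l_E(U)=\{\xi\in\mathfrak{gl}_N(\kappa):\ \partial U=U\xi\text{ for some }\partial\in\operatorname{Der}_E(K)\}.$$
*Then $\mathfrak l_E(U)$ is a Lie algebra over $\kappa$, and*
$$\{U^{-1}\partial U:\partial\in\operatorname{Der}_E(K)\}=K\otimes_\kappa\mathfrak l_E(U).\tag{2}$$

*Proof.* All these derivations kill $\kappa$. So $\partial_iU=U\xi_i$ for $i=1,2$ implies $[\partial_1,\partial_2]U=U[\xi_1,\xi_2]$. This gives the first claim.

The automorphism $\phi$ acts semilinearly on the module of Kähler differentials $\Omega_{\Lambda/E}$. Since $dP=0$, it fixes the entries of $U^{-1}dU$. Choose a $\kappa$-basis $\omega_1,\dots,\omega_p$ of the span of these entries, and write
$$U^{-1}dU=\sum_i\xi_i\omega_i,\qquad\xi_i\in\mathfrak{gl}_N(\kappa).$$
By Lemma 5, the $\omega_i$ are independent over $\Lambda$. Localization is exact, so they are independent over $K$ in $(\Omega_{\Lambda/E})_{\mathfrak p}=\Omega_{K/E}$.

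The dual of $\Omega_{K/E}$ is $\operatorname{Der}_E(K)$. So derivations take arbitrary values in $K$ on the $\omega_i$, and the left side of (2) is $\sum K\xi_i$. Its intersection with $\mathfrak{gl}_N(\kappa)$ is $\sum\kappa\xi_i$. This proves (2). ∎

### The induction

Suppose that $\operatorname{Lie}G$ contains a simple Lie algebra $\mathfrak s$ with $m(\mathfrak s)>d$ and $c(\mathfrak s)>r$. We derive a contradiction.

The algebra $\mathfrak s_\kappa=\mathfrak s\otimes_C\kappa$ also has no nontrivial representation of dimension at most $d$, and no proper subalgebra of codimension at most $r$. Indeed, such an object would be a $\kappa$-point of a variety over $C$ that has no $C$-point.

Call a base ring $E$ *good* if $\mathfrak s_\kappa\subset\mathfrak l_E(Z)$.

**(i) The ring generated by $F$ and $\kappa$ is good.** By (G1), each $\xi\in\mathfrak s_\kappa$ gives a derivation of $R_\kappa$ that kills $F$ and $\kappa$ and sends $Z$ to $Z\xi$. It extends to $(R_\kappa)_{\mathfrak q}$. It then extends to $K$, because the characteristic is zero.

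**(ii) Algebraic and nonlinear steps preserve goodness.** Let $E$ be good. Let $u$ be a sequence or tuple produced by (Alg) or (Nonlin) from coefficients whose images lie in $E$. Put $E'=E[\phi^ju:j\in\mathbb Z]$. Let $K_E\subset K_{E'}$ be the subfields of $K$ generated by the images of $E$ and $E'$.

The coefficients of each defining polynomial generate the unit ideal of $\mathcal S$. So the polynomial and all its shifts remain nonzero over $K$. For (Alg), this shows that $K_{E'}$ is algebraic over $K_E$. For (Nonlin), it shows that $\phi^{j+1}u$ is algebraic over $K_E(\phi^ju)$ for every $j\in\mathbb Z$. Any finitely many shifts of $u$ are then algebraic over the field generated over $K_E$ by the earliest of them. In both cases $\operatorname{trdeg}(K_{E'}/K_E)\le r$.

Hence $\operatorname{Der}_{E'}(K)$ has codimension at most $r$ in $\operatorname{Der}_E(K)$. By (2), $\mathfrak l_{E'}(Z)$ has codimension at most $r$ in $\mathfrak l_E(Z)$. So $\mathfrak s_\kappa\cap\mathfrak l_{E'}(Z)$ is a subalgebra of $\mathfrak s_\kappa$ of codimension at most $r$, and must equal $\mathfrak s_\kappa$. Thus $E'$ is good.

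**(iii) Linear steps preserve goodness.** Let $\phi Y=PY+b$ be as in (Lin), where the images of $P$ and $b$ have entries in a good ring $E$. By (ii) we may assume that $1/\det P\in E$. Choose $U_0\in GL_e(\mathcal S)$ with $\phi U_0=PU_0$, and put
$$U=\begin{pmatrix}U_0&Y\\0&1\end{pmatrix},\qquad\text{so that}\qquad\phi U=\begin{pmatrix}P&b\\0&1\end{pmatrix}U.$$
Then $E'=E[U]$ is a base ring containing the entries of $Y$.

Let $\mathfrak l=\mathfrak l_E(\operatorname{diag}(Z,U))$. Its elements are pairs $(\xi,\eta)$, where $\eta$ has last row zero and so lies in $\mathfrak{gl}_e(\kappa)\ltimes\kappa^e$. By (2), the projection $\mathfrak l\to\mathfrak l_E(Z)$ is surjective after tensoring with $K$, hence surjective. By Levi's theorem it has a Lie algebra section $\xi\mapsto(\xi,\eta(\xi))$ over $\mathfrak s_\kappa$.

Since $e\le d$, the component of $\eta$ in $\mathfrak{gl}_e(\kappa)$ is zero. So $\eta$ has abelian image, and therefore $\eta=0$. Thus for each $\xi\in\mathfrak s_\kappa$ there is $\partial\in\operatorname{Der}_E(K)$ with $\partial Z=Z\xi$ and $\partial U=0$. This says that $E'$ is good.

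### Conclusion

The sequence $y$ is obtained from $F$ by ring operations, shifts, and finitely many applications of the three rules. By (i)–(iii), its image lies in a good ring.

Write $y=zv$, where $z$ is the first row of $Z$ and $v\in C^n$. For each $\xi\in\mathfrak s$ there is a derivation $\partial$ of $K$ with $\partial y=0$ and $\partial Z=Z\xi$. So $z\xi v$ vanishes in $K$, that is, $z\xi v\in\mathfrak q$. This holds for every minimal prime $\mathfrak q$ of the reduced ring $R_\kappa$, so $z\xi v=0$. The entries of $z$ are independent over $C$, so $\mathfrak sv=0$.

The same argument applies to $g^{-1}\mathfrak sg$ for every $g\in G$. Hence $\mathfrak s$ kills $Gv$, which spans $C^n$ by (G3). So $\mathfrak s=0$, a contradiction. ∎

## 7. Theorem C: sufficiency

Write $T=\mathcal T_{d,r}$. By (Alg), it contains all idempotents of $\mathcal S$.

**Lemma 7.** *$T$ is admissible and contains $\mathcal E_d$.*

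*Proof.* By (Lin), only closure under interlacing needs proof. Fix $t\ge1$ and define a ring endomorphism of $\mathcal S$ by $(\iota y)(\nu)=y(\lfloor\nu/t\rfloor)$. Let $\chi_i$ be the indicator sequence of $\nu\equiv i\pmod t$, and put $\chi=\chi_{t-1}$. For $f\in F$ and $y\in\mathcal S$,
$$\iota\phi=\phi^t\iota,\qquad \iota f=\sum_{i=0}^{t-1}\chi_i\,f\Big(\frac{x-i}{t}\Big),\qquad\phi(\iota y)=(1-\chi)\,\iota y+\chi\,\iota(\phi y).$$
So $T'=\{y\in T:\iota y\in T\}$ is a subalgebra. We check that it is closed under the three rules.

For (Alg), apply $\iota$ to the equation. For (Lin), use
$$\phi(\iota Y)=\big((1-\chi)1+\chi\,\iota P\big)\iota Y+\chi\,\iota b.$$
For (Nonlin), suppose that $\phi u_i$ is a root of $\sum_ja_jX^j$. Then $\phi(\iota u_i)$ is a root of
$$(1-\chi)(X-\iota u_i)+\chi\sum_j\iota(a_j)X^j,$$
and this polynomial is nonzero at every large index.

Hence $T'=T$. The interlacing of $y_0,\dots,y_{t-1}\in T$ is $\sum\chi_i\,\iota y_i$, which lies in $T$. ∎

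For a nonprincipal ultrafilter $\mathcal U$ on $\mathbb N$, the ultrapower $C^{\mathcal U}$ is a field, and there is a natural surjection $\mathcal S\to C^{\mathcal U}$.

**Lemma 8.** *Let $E\subset\mathcal S$ be a subring containing all idempotents, and let $z\in\mathcal S$. Suppose that in every $C^{\mathcal U}$ the image of $z$ is algebraic over the field generated by the image of $E$. Then $z$ is algebraic over $E$.*

*Proof.* For each $\mathcal U$ there are $Q_{\mathcal U}\in E[X]$ and $D_{\mathcal U}\in\mathcal U$ such that, at each index $\nu\in D_{\mathcal U}$, the polynomial $Q_{\mathcal U}$ is nonzero and vanishes at $z(\nu)$. Finitely many of the sets $D_{\mathcal U}$ cover a cofinite set. Otherwise their complements would all belong to one nonprincipal ultrafilter, which is impossible. Make these finitely many sets disjoint, and add the corresponding polynomials multiplied by the indicator sequences. ∎

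By (G2), Lemma 7 and Proposition 2, it remains to prove the following claim.

*Let $S\subset GL(W)$ be simple and irreducible, with Lie algebra $\mathfrak s$. Let $H=\mathbb G_mS$ and $A\in H(F)$. If $m(\mathfrak s)\le d$ or $c(\mathfrak s)\le r$, then $T$ solves $[A]$.*

**Case 1: $m(\mathfrak s)\le d$.** If $\mu(S)\le d$, apply Proposition 3. Otherwise $\mathfrak s=\mathfrak{so}_q$ with $7\le q\le d$, and $\epsilon\in\mathrm{Spin}_q$ acts on $W$ as $-1$. The image of $S$ in $GL(W\otimes W)$ is then a quotient of $SO_q$. By Proposition 3, $\mathcal E_d$ solves $[A\otimes A]$. So each entry of a solution of $[A]$ has its square in $\mathcal E_d$, and lies in $T$ by (Alg).

**Case 2: $c(\mathfrak s)\le r$.** Let $\mathfrak h\subset\mathfrak s$ be a proper subalgebra of codimension $c(\mathfrak s)$. It is nonzero, so it is not an ideal. Its normalizer $H_1$ in $H$ is therefore a proper closed subgroup. The group $H_1$ contains the scalars, and its Lie algebra contains $\mathfrak h$. So $X=H/H_1$ has dimension $e$ with $1\le e\le c(\mathfrak s)\le r$.

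The adjoint group $H/\mathbb G_m$ has no nontrivial proper closed normal subgroup, so it acts faithfully on $X$. By Noetherianity there are $p_1,\dots,p_k\in X(C)$ whose common stabilizer in $H$ is $\mathbb G_m$. The morphism
$$H\to X^k\times\mathbb G_m,\qquad g\mapsto(gp_1,\dots,gp_k,\det g)\tag{3}$$
then has finite fibres.

Cover $X$ by finitely many affine open sets, and choose for each a finite morphism to $\mathbb A^e$ by Noether normalization. Define a map $\pi:X\to\mathbb A^e$ by using, at each point, the first open set that contains it. For a point $w$ of $X$ over any field extension of $C$, the coordinates of $\pi(w)$ lie in $C(w)$, and $C(w)$ is algebraic over $C(\pi(w))$.

For large $\nu_0$, the products $Z(\nu)=A(\nu-1)\cdots A(\nu_0)\in H(C)$ form a fundamental matrix of $[A]$. Put
$$w_i(\nu)=Z(\nu)p_i,\qquad u_i(\nu)=\pi(w_i(\nu)),$$
so that $u_i\in\mathcal S^e$. By Łoś's theorem, in each $C^{\mathcal U}$ we have $u_i=\pi(w_i)$ and $\phi u_i=\pi(Aw_i)$. There the coordinates of $\phi u_i$ lie in $F(w_i)$, which is algebraic over $F(u_i)$. By Lemma 8 they are algebraic over $T[u_i]$. So (Nonlin) gives $u_i\in T^e$.

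Also $\det Z\in T$, since it satisfies a first-order equation. Because (3) has finite fibres, the entries of $Z$ are algebraic over $C(u_1,\dots,u_k,\det Z)$ in each $C^{\mathcal U}$. By Lemma 8 and (Alg), they lie in $T$. This completes the proof of Theorem C. ∎

## 8. Consequences

*Proof of Corollary D.* (1) As shown in Case 2 above, the adjoint group of $\mathfrak s$ acts faithfully on an irreducible variety of dimension at most $c(\mathfrak s)$. A torus acting faithfully on such a variety has an orbit of its own dimension. So $\operatorname{rank}\mathfrak s\le c(\mathfrak s)$. A Borel subalgebra of $\mathfrak{sl}_2$ has codimension one. Hence the conditions $c(\mathfrak s)\le1$, $m(\mathfrak s)\le2$ and $\mu(S)\le2$ all say that $\mathfrak s=\mathfrak{sl}_2$. Now apply Theorems A and C.

(2) If $d\le6$ or $d=8$, then $m(\operatorname{Lie}S)\le d$ is equivalent to $\mu(S)\le d$. Theorems A and C give the equality.

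If $d=7$ or $d\ge9$, then $m(\mathfrak{so}_d)=d<\mu(\mathrm{Spin}_d)$. Every connected linear algebraic group is a difference Galois group over $C(x)$ ([PS, Cor. 8.6(3)] for $\mathbb C$, and [F2] in general). By the cyclic vector theorem [HS, Thm. B.2], some operator has Galois group $\mathrm{Spin}_d$. All its solutions lie in $\mathcal T_{d,0}$ by Theorem C, and not all lie in $\mathcal E_d$ by Theorem A. ∎

For example, take an operator of order 8 whose group is $\mathrm{Spin}_7$ in its spin representation. It has no nonzero solution in $\mathcal E_7$, although the square of every solution lies in $\mathcal E_7$.

We can also say exactly when the order of an irreducible operator cannot be lowered at all.

**Corollary E.** *Let $L$ be irreducible of order $n\ge2$, with Galois group $G\subset GL(V)$. Then $L$ fails to be $(n-1)$-solvable if and only if the derived group of $G^\circ$ is simple, with Lie algebra $\mathfrak s$, and either $n=m(\mathfrak s)$ or $V$ is a spin or half-spin representation of $\mathfrak s=\mathfrak{so}_q$ with $q\ge7$.*

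*Proof.* In the listed cases $\mu(G)\ge n$, so Theorem A applies. Conversely, suppose that a simple factor $S$ has $\mu(S)\ge n$. By Lemma 1(a), $N_{n-1}(\tilde S)$ acts nontrivially on $V$, while $N_n(\tilde S)$ acts trivially. So $V$ is irreducible under $S$, and $\mu(S)=n$. By (T), $S$ is the derived group of $G^\circ$.

If $n\ne m(\mathfrak s)$, then $\mathfrak s=\mathfrak{so}_q$, the element $\epsilon$ acts nontrivially, and $n=2^{\lfloor(q-1)/2\rfloor}$. By the proof of Lemma 1(a), the weights of $V$ are half-integral and form a single Weyl orbit. So $V$ is minuscule, and is a spin or half-spin representation. ∎

**Computability.** For $C=\overline{\mathbb Q}$, Feng's algorithm [F1] computes the Galois group $G$ of any operator. Standard Lie algebra algorithms [dG] then give the simple ideals of a Levi subalgebra of $\operatorname{Lie}G$ and their weights on the solution space. These determine $\mu(G)$. By Theorem A, the least $d$ such that all solutions of a given operator lie in $\mathcal E_d$ is therefore computable.

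**Every type occurs.** For $d=2$, the proof of Theorem B reads the data $s$ and $(k_j,t_j)_j$ off the Galois group. Given any such data, let $H$ be the group of all matrices $\lambda\bigotimes_j\bigotimes_{i<t_j}\operatorname{Sym}^{k_j}(a_{j,i})$ with $\lambda\in\mathbb G_m$ and $a_{j,i}\in SL_2$. Let $\tau=\bigotimes_jJ_{t_j}(1)$. The group $\langle I_s(\tau)\rangle H^s$ is irreducible, has cyclic component group, and has the given data. A recent preprint of Feng [F3, Thm. 1.1] shows that every closed subgroup of $GL_n(C)$ with cyclic component group is the Galois group of a system over $C(x)$. So all data occur. Nothing else in this paper depends on [F3].
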